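# STABILITY AND INSTABILITY OF GRADIENT DESCENT–ASCENT ON AUGMENTED LAGRANGIANS OF DEGENERATE NONCONVEX PROGRAMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which KKT points of a nonconvex program are stable for gradient descent–ascent on the augmented Lagrangian, in continuous and in discrete time. The classical answer requires linear independence of the constraints and strict complementarity. We remove both assumptions for a class containing nonlinear, second-order cone, and semidefinite programs. The second-order sufficient condition alone implies stability and primal-dual convergence above a sharp penalty threshold. A single critical direction of negative curvature implies instability for all large penalties. Exponential stability of the flow for some choice of parameters is equivalent to second-order sufficiency together with calmness of the multiplier mapping. For nonlinear programs it is equivalent to second-order sufficiency alone.

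## 1 Introduction

This paper deals with the composite optimization problem

$$\text{minimize }\ f(x)+g(\Phi(x))\ \text{ over }\ x\in\mathbb R^n,\tag{1.1}$$

where $f\colon\mathbb R^n\to\mathbb R$ and $\Phi\colon\mathbb R^n\to\mathbb R^l$ are $\mathcal C^2$-smooth, and $g\colon\mathbb R^l\to(-\infty,\infty]$ is proper, lower semicontinuous (l.s.c.), and convex. Taking for $g$ the indicator function of a suitable cone gives *nonlinear programs* (NLPs), *second-order cone programs* (SOCPs), and nonlinear *semidefinite programs* (SDPs). The *augmented Lagrangian* of (1.1) with penalty parameter $\rho>0$ is

$$\mathscr L_\rho(x,\lambda):=f(x)+\min_y\Big\{g(y)+\langle\lambda,\Phi(x)-y\rangle+\frac\rho2\|\Phi(x)-y\|^2\Big\}.\tag{1.2}$$

We are concerned with the simplest way of using (1.2), which is to descend in $x$ and ascend in $\lambda$. In continuous time this is the *flow*

$$\dot x=-\nabla_x\mathscr L_\rho(x,\lambda),\qquad\dot\lambda=\beta\nabla_\lambda\mathscr L_\rho(x,\lambda)\tag{1.3}$$

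with $\beta>0$. In discrete time it is the *method*

$$x^{k+1}=x^k-\alpha\nabla_x\mathscr L_\rho(x^k,\lambda^k),\qquad\lambda^{k+1}=\lambda^k+\gamma\nabla_\lambda\mathscr L_\rho(x^{k+1},\lambda^k)\tag{1.4}$$

with stepsizes $\alpha,\gamma>0$. For $\gamma=\rho$, (1.4) is the method of multipliers with each subproblem replaced by one gradient step.

Processes of this type go back to Arrow and Solow [2]. They were analyzed for equality constraints by Polyak [16] and Bertsekas [3], and were brought to neural networks by Platt and Barr [15]. The local theory rests on the eigenvalues of a Jacobian matrix. For NLPs it gives linear convergence under the linear independence constraint qualification (LICQ), strict complementarity, and the second-order sufficient condition (SOSC). Ramirez and Lacoste-Julien [18] recently proved this for (1.4), together with a converse. The approach stops at degenerate points: without strict complementarity the Jacobian does not exist, and without LICQ the equilibria need not be isolated.

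More is known for *convex* problems, where monotonicity can replace linearization; see [14, 17, 22] for flows and [7] for related splitting methods. For nonconvex problems, single-loop methods have been studied under regularity of the constraints [25], or under a monotonicity-type inequality imposed at the solution [6]. Degenerate nonconvex problems are better understood for the method of multipliers, which *minimizes* the augmented Lagrangian. Fernández and Solodov [8] showed that SOSC alone suffices for NLPs. Hang, Mordukhovich, and Sarabi [9] treated SOCPs by means of second subderivatives; see also [10]. These works use quadratic growth of (1.2). Growth controls minimizers, but not the direction of the gradient. To our knowledge, the stability of (1.3) and (1.4) at degenerate points of nonconvex programs has remained open, even for NLPs.

We show that it is decided by the second-order form of the problem, just as the stability of a smooth system is decided by its linearization. For NLPs, SOCPs, and SDPs, with no constraint qualification and no strict complementarity, our results are as follows.

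- **(A)** SOSC implies stability and convergence of (1.3), and of (1.4) with suitable stepsizes. This holds for every $\rho$ above the quadratic growth threshold of (1.2), and the threshold is sharp.
- **(B)** If the second-order form takes a negative value, then the KKT point is unstable for all large $\rho$.
- **(C)** The flow is exponentially stable for *some* $\rho,\beta>0$ if and only if SOSC holds and the multiplier mapping is calm. For NLPs this reduces to SOSC, and the same equivalence holds for (1.4).

The paper is organized as follows. Section 2 collects the required tools. Section 3 expands the augmented Lagrangian to second order and proves that SOSC makes its gradient field *monotone with respect to nearby solutions*. Section 4 derives the convergence results in (A). Section 5 proves (B), the sharpness of the threshold, and (C).

Our notation follows [5, 20]. We write $\mathbb B_\varepsilon(z)$ for the closed ball, $A^*$ for the transpose, and $\delta_\Omega$, $N_\Omega$, $\Pi_\Omega$ for the indicator function, normal cone, and projection of a closed convex set $\Omega$.

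## 2 Tools of Variational Analysis and Notions of Stability

Let $L(x,\lambda):=f(x)+\langle\lambda,\Phi(x)\rangle$. Throughout, $\bar z=(\bar x,\bar\lambda)$ is a fixed solution to the KKT system

$$\nabla_xL(x,\lambda)=0,\qquad\lambda\in\partial g(\Phi(x)).\tag{2.1}$$

Put $\bar y:=\Phi(\bar x)$, $A:=\nabla\Phi(\bar x)$, $H:=\nabla^2_{xx}L(\bar x,\bar\lambda)$, and $\bar f:=f(\bar x)+g(\bar y)$. Let $\Lambda$ be the closed convex set of all $\lambda$ such that $(\bar x,\lambda)$ solves (2.1), and define

$$Z:=\{\bar x\}\times\Lambda,\qquad d(z):=\operatorname{dist}(z;Z).$$

For $z=(x,\lambda)$, the minimizer $y$ in (1.2) is the proximal point of $g/\rho$ at $\Phi(x)+\lambda/\rho$. It is characterized by the inclusion in

$$u:=\Phi(x)-y,\qquad\mu:=\lambda+\rho u\in\partial g(y),\qquad p:=\nabla_xL(x,\mu),\tag{2.2}$$

and $\nabla\mathscr L_\rho(z)=(p,u)$; see [20, Theorem 2.26]. All these quantities are locally Lipschitz in $z$, and $\mu$ is nonexpansive in $\lambda$. On $Z$ we have $\nabla\mathscr L_\rho=0$ and $\mathscr L_\rho=\bar f$. When $\rho$ is fixed, $\Gamma>0$ denotes a Lipschitz constant of $\nabla\mathscr L_\rho$ on $\mathbb B_1(\bar z)$.

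Consider the nonnegative convex functions

$$g_t(v):=t^{-2}\big(g(\bar y+tv)-g(\bar y)-t\langle\bar\lambda,v\rangle\big),\qquad t>0.$$

The *second subderivative* of $g$ at $\bar y$ for $\bar\lambda$ is $\mathrm d^2g(\bar y,\bar\lambda)=2\varphi$, where

$$\varphi(v):=\liminf_{t\downarrow0,\ v'\to v}g_t(v').$$

The function $\varphi$ is nonnegative, l.s.c., and positively homogeneous of degree two, with $\varphi(0)=0$. We call $g$ *twice epi-differentiable* (at $\bar y$ for $\bar\lambda$) if $g_t$ epi-converges to $\varphi$ as $t\downarrow0$. In that case $\varphi$ is convex. The *second-order sufficient condition* is

$$\langle Hw,w\rangle+\mathrm d^2g(\bar y,\bar\lambda)(Aw)>0\quad\text{for all }w\ne0.\tag{2.3}$$

We call $g$ *reducible* (at $\bar y$) if, near $\bar y$,

$$g(y)=h(y)+\sigma(\Xi(y)),\tag{2.4}$$

where $h$ and $\Xi$ are $\mathcal C^2$-smooth, $\Xi(\bar y)=0$, $\nabla\Xi(\bar y)$ is surjective, and $\sigma$ is proper, l.s.c., and sublinear. This is a version of Shapiro's decomposability [21]. It covers polyhedral functions, with constant $h$ and $\Xi(y)=y-\bar y$. It also covers the indicator functions of $\mathcal C^2$-cone reducible sets [5], in particular of products of polyhedral, second-order, and semidefinite cones.

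By [20, Exercise 10.7], for $y$ near $\bar y$ every $\mu\in\partial g(y)$ has the form

$$\mu=\nabla h(y)+\nabla\Xi(y)^*\nu,\qquad\nu\in\partial\sigma(\Xi(y)).\tag{2.5}$$

Surjectivity makes $\nu$ unique and continuous in $(y,\mu)$. Sublinearity gives $\langle\nu,\cdot\rangle\le\sigma$ and $\langle\nu,\Xi(y)\rangle=\sigma(\Xi(y))$. Let $\bar\nu$ correspond to $(\bar y,\bar\lambda)$, and set

$$B:=\nabla^2\big(h+\langle\bar\nu,\Xi\rangle\big)(\bar y),\qquad\mathcal K:=\big\{v\ \big|\ \sigma(\nabla\Xi(\bar y)v)=\langle\bar\nu,\nabla\Xi(\bar y)v\rangle\big\}.$$

The next formula is standard (cf. [5, 21]); we include its short proof.

**Proposition 2.1 (second subderivatives of reducible functions).** *A reducible function $g$ is twice epi-differentiable, and $\mathrm d^2g(\bar y,\bar\lambda)(v)=\langle Bv,v\rangle+\delta_{\mathcal K}(v)$.*

**Proof.** The function $\psi:=\sigma-\langle\bar\nu,\cdot\rangle$ is nonnegative, l.s.c., and positively homogeneous. Taylor's formula for $h+\langle\bar\nu,\Xi\rangle$ gives, as $t\downarrow0$ and $v'\to v$,

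$$g_t(v')=t^{-1}\psi\big(t^{-1}\Xi(\bar y+tv')\big)+\tfrac12\langle Bv,v\rangle+o(1).$$

The first term is nonnegative, and it tends to $\infty$ if $v\notin\mathcal K$. If $v\in\mathcal K$, the Lyusternik–Graves theorem provides $v_t\to v$ with $\Xi(\bar y+tv_t)=t\nabla\Xi(\bar y)v$. The first term vanishes for $v'=v_t$. ∎

For polyhedral $g$ we have $B=0$, so (2.3) is the classical SOSC in the case of NLPs.

Rates of convergence will depend on the *multiplier mapping*

$$M(a,b):=\big\{\mu\ \big|\ \nabla_xL(\bar x,\mu)=a,\ \mu\in\partial g(\bar y+b)\big\}.$$

We call $M$ *calm of order* $\theta\in(0,1]$ if there is $\tau>0$ such that

$$\operatorname{dist}(\mu;\Lambda)\le\tau(\|a\|+\|b\|)^\theta\tag{2.6}$$

for all small $(a,b)$ and all $\mu\in M(a,b)$ near $\bar\lambda$. For $\theta=1$ we simply say *calm*. If $g$ is polyhedral, then $M$ is calm by Robinson's theorem on polyhedral multifunctions [19]. If $g$ is semialgebraic, then (2.6) holds for some $\theta$. This is the Łojasiewicz inequality [4, Corollary 2.6.7] for the functions $\operatorname{dist}(\mu;\Lambda)$ and $\|\nabla_xL(\bar x,\mu)\|+\|b\|$ on the compact semialgebraic set $\{(b,\mu)\in\mathbb B_1(0,\bar\lambda)\mid\mu\in\partial g(\bar y+b)\}$.

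Finally, a *trajectory* $z(t)$ is a solution of (1.3) with $t\ge0$, or a sequence generated by (1.4) with $t=0,1,\dots$. Either process is called:

- *stable* at $\bar z$ if, for each neighborhood of $\bar z$, all trajectories starting close enough to $\bar z$ remain in it, and *unstable* otherwise;
- *Lipschitz stable* at $\bar z$ if there is $C>0$ such that $\|z(t)-\bar z\|\le C\|z(0)-\bar z\|$ for all $t$ and all $z(0)$ near $\bar z$;
- *exponentially stable* at $\bar z$ if there are $C,c>0$ such that each trajectory starting near $\bar z$ has a limit $z^\infty\in Z$ with $\|z(t)-z^\infty\|\le Ce^{-ct}d(z(0))$ for all $t$.

Each property implies the one listed before it.

## 3 Second-Order Expansion and Monotonicity of Augmented Lagrangians

This section provides two substitutes for the missing Jacobian. The first is a homogeneous model. Suppose that $g$ is twice epi-differentiable, and for $\zeta=(w,\eta)$ define

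$$\mathscr L^0_\rho(\zeta):=\tfrac12\langle Hw,w\rangle+\min_v\Big\{\varphi(v)+\langle\eta,Aw-v\rangle+\frac\rho2\|Aw-v\|^2\Big\}.$$

This is the augmented Lagrangian for minimizing $\frac12\langle Hw,w\rangle+\varphi(Aw)$, and it is positively homogeneous of degree two. As in (2.2), we have $\nabla\mathscr L^0_\rho(\zeta)=(p^0,u^0)$, where the minimizer $v$ is characterized by the inclusion in

$$u^0=Aw-v,\qquad\eta+\rho u^0\in\partial\varphi(v),\qquad p^0=Hw+A^*(\eta+\rho u^0).\tag{3.1}$$

Introduce the quantities

$$q_\rho(w):=2\mathscr L^0_\rho(w,0),\qquad m(\rho):=\min_{\|w\|=1}q_\rho(w),\qquad\rho_*:=\inf\{\rho>0\mid m(\rho)>0\},$$

$$m_\infty:=\min_{\|w\|=1}\big\{\langle Hw,w\rangle+2\varphi(Aw)\big\}\in(-\infty,\infty].$$

Thus SOSC means that $m_\infty>0$.

**Proposition 3.1 (homogeneous model and penalty threshold).** *Let $g$ be twice epi-differentiable. Then the following hold.*

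**(i)** *For each $\rho>0$ we have, as $\zeta\to0$,*

$$\nabla\mathscr L_\rho(\bar z+\zeta)=\nabla\mathscr L^0_\rho(\zeta)+o(\|\zeta\|),\qquad\mathscr L_\rho(\bar z+\zeta)=\bar f+\mathscr L^0_\rho(\zeta)+o(\|\zeta\|^2).\tag{3.2}$$

**(ii)** *The function $m$ is finite, concave, continuous, and nondecreasing on $(0,\infty)$, and $m(\rho)\to m_\infty$ as $\rho\to\infty$.*

**(iii)** *SOSC holds if and only if $\rho_*<\infty$. In this case $m<0$ on $(0,\rho_*)$ and $m>0$ on $(\rho_*,\infty)$.*

**Proof.** Fix $\zeta=(w,\eta)$ and write $\Phi(\bar x+tw)=\bar y+ta_t$, so that $a_t\to Aw$ as $t\downarrow0$. The minimizer in (1.2) at $\bar z+t\zeta$ is $\bar y+tv_t$, where $v_t$ is the proximal point of $g_t/\rho$ at $a_t+\eta/\rho$. Epi-convergence of proper l.s.c. convex functions implies convergence of their proximal mappings [20, Theorems 12.32 and 12.35]. Hence $v_t$ tends to the vector $v$ in (3.1), and (2.2) yields

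$$t^{-1}\nabla\mathscr L_\rho(\bar z+t\zeta)\to\nabla\mathscr L^0_\rho(\zeta).$$

The left-hand sides are equi-Lipschitz in $\zeta$, so the convergence is uniform on the unit sphere. This proves the first expansion in (3.2). The second follows by integration along segments.

To verify (ii), note that $m(\rho)$ is the minimum of

$$\langle Hw,w\rangle+2\varphi(v)+\rho\|Aw-v\|^2$$

over $\|w\|=1$ and all $v$. It is therefore finite, concave, continuous, and nondecreasing. The choice $v=Aw$ gives $m\le m_\infty$. Suppose that $\ell:=\lim_{\rho\to\infty}m(\rho)$ is finite. Then the minimizers satisfy $\rho\|Aw_\rho-v_\rho\|^2\le\ell+\|H\|$, so $(w_\rho,v_\rho)\to(w,Aw)$ along a subsequence. Lower semicontinuity of $\varphi$ gives $m_\infty\le\ell$.

The equivalence in (iii) and the positivity of $m$ on $(\rho_*,\infty)$ follow from (ii). If $m(\rho)=0$ for some $\rho<\rho_*<\infty$, then $m$ vanishes on $[\rho,\rho_*)$. Concavity then forces $m\le0$ everywhere, a contradiction. ∎

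By (3.2), the function $\mathscr L_\rho(\cdot,\bar\lambda)$ has quadratic growth at $\bar x$ exactly when $m(\rho)>0$. So $\rho_*$ is the growth threshold. The formula for $q_\rho$ as a Moreau envelope of the second subderivative, and its link with SOSC, come from [13] and [9, Proposition 4.1 and Theorems 4.2, 4.3].

The second substitute for the Jacobian strengthens quadratic growth to an inequality for the gradient field. It is uniform over all nearby multipliers.

**Theorem 3.2 (monotonicity with respect to nearby solutions).** *Let $g$ be reducible, and let $m(\bar\rho)>0$. Then there is $\kappa>0$ with the following property. For each $\rho\ge\bar\rho$ there is $\varepsilon\in(0,1)$ such that*

$$\langle p,x-\bar x\rangle-\langle u,\lambda-\hat\lambda\rangle\ge\kappa\|x-\bar x\|^2+(\rho-\bar\rho)\|u\|^2\tag{3.3}$$

*whenever $z=(x,\lambda)\in\mathbb B_\varepsilon(\bar z)$, $\hat\lambda\in\Lambda\cap\mathbb B_\varepsilon(\bar\lambda)$, and $(p,u)=\nabla\mathscr L_\rho(z)$.*

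**Proof.** In (2.2) we have $\lambda=\mu-\rho u$, and $(y,\mu)\to(\bar y,\bar\lambda)$ as $z\to\bar z$. It therefore suffices to find $\kappa>0$ such that

$$S:=\langle\nabla_xL(x,\mu),x-\bar x\rangle-\langle\mu-\hat\lambda,\Phi(x)-y\rangle+\bar\rho\|\Phi(x)-y\|^2\ge\kappa\|x-\bar x\|^2$$

for all $(x,y,\mu,\hat\lambda)$ near $(\bar x,\bar y,\bar\lambda,\bar\lambda)$ with $\mu\in\partial g(y)$ and $\hat\lambda\in\Lambda$.

If this fails, there are such quadruples $(x_k,y_k,\mu_k,\hat\lambda_k)\to(\bar x,\bar y,\bar\lambda,\bar\lambda)$ with $S_k<t_k^2/k$, where

$$w_k:=x_k-\bar x,\qquad t_k:=\|w_k\|,\qquad v_k:=y_k-\bar y,\qquad u_k:=\Phi(x_k)-y_k.$$

Since $u_k=\Phi(x_k)-\Phi(\bar x)-v_k$, we have the identity

$$\begin{aligned}S_k={}&\langle\nabla_xL(x_k,\hat\lambda_k),w_k\rangle+\big\langle\mu_k-\hat\lambda_k,\nabla\Phi(x_k)w_k-\Phi(x_k)+\Phi(\bar x)\big\rangle\\&+\langle\mu_k-\hat\lambda_k,v_k\rangle+\bar\rho\|u_k\|^2.\end{aligned}$$

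The third term is nonnegative by the monotonicity of $\partial g$. In particular, $t_k=0$ would give $S_k\ge0$, so $t_k>0$. The first term equals $\langle Hw_k,w_k\rangle+o(t_k^2)$ because $\nabla_xL(\bar x,\hat\lambda_k)=0$. The second is $o(t_k^2)$ because $\mu_k-\hat\lambda_k\to0$. Consequently,

$$\langle Hw_k,w_k\rangle+\langle\mu_k-\hat\lambda_k,v_k\rangle+\bar\rho\|u_k\|^2\le o(t_k^2).\tag{3.4}$$

It follows that $u_k=O(t_k)$ and hence $v_k=O(t_k)$. Along a subsequence, $w_k/t_k\to w$ with $\|w\|=1$, $v_k/t_k\to v$, and $u_k/t_k\to Aw-v$.

We next expand the middle term of (3.4). Let $\nu_k$ and $\hat\nu_k$ correspond by (2.5) to $(y_k,\mu_k)$ and $(\bar y,\hat\lambda_k)$. Both sequences tend to $\bar\nu$. Taylor's formula at $y_k$ and at $\bar y$ gives

$$\begin{aligned}\nabla\Xi(y_k)v_k&=\Xi(y_k)+\tfrac12\nabla^2\Xi(\bar y)(v_k,v_k)+o(t_k^2),\\\nabla\Xi(\bar y)v_k&=\Xi(y_k)-\tfrac12\nabla^2\Xi(\bar y)(v_k,v_k)+o(t_k^2).\end{aligned}$$

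Using $\langle\nu_k,\Xi(y_k)\rangle=\sigma(\Xi(y_k))$, we obtain

$$\langle\mu_k-\hat\lambda_k,v_k\rangle=e_k+\langle Bv_k,v_k\rangle+o(t_k^2),\qquad e_k:=\sigma(\Xi(y_k))-\langle\hat\nu_k,\Xi(y_k)\rangle\ge0.$$

By (3.4) we have $e_k=O(t_k^2)$. Dividing by $t_k$ and using the homogeneity and lower semicontinuity of $\sigma$ gives $\sigma(\nabla\Xi(\bar y)v)\le\langle\bar\nu,\nabla\Xi(\bar y)v\rangle$. Thus $v\in\mathcal K$.

Now drop $e_k$, divide (3.4) by $t_k^2$, and pass to the limit. Proposition 2.1 yields

$$m(\bar\rho)\le\langle Hw,w\rangle+\langle Bv,v\rangle+\bar\rho\|Aw-v\|^2\le0,$$

which is a contradiction. ∎

The proof never compares the size of $\mu_k-\hat\lambda_k$ with $t_k$. This is why no assumption on the multipliers is needed. Setting $\lambda=\hat\lambda$ in (3.3) and integrating along $[\bar x,x]$ gives

$$\mathscr L_\rho(x,\hat\lambda)\ge\bar f+\tfrac\kappa2\|x-\bar x\|^2,$$

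which is the uniform growth condition of [8] and [9, Theorem 4.5]. The next example shows that, for a general convex $g$, SOSC does not control the gradient field.

**Example 3.3 (failure of convergence without reducibility).** Let $\omega(0):=0$ and

$$\omega(x):=x^2\Big(\frac12+\frac{2\sin\ln|x|-\cos\ln|x|}{5}\Big),\qquad\text{so that}\quad\omega'(x)=x(1+\sin\ln|x|).$$

Take $f(x)=-x^2/2$, $\Phi(x)=x$, and $g(y)=\omega(y)+y^2/2$. Then $g$ is $\mathcal C^1$-smooth and convex, since $g''\ge2-\sqrt2$ away from zero. SOSC holds at $\bar z=(0,0)$ because $g(y)\ge(1-1/\sqrt5)y^2$ and $2(1-1/\sqrt5)>1$. Here $Z=\{\bar z\}$. However, the pairs $(x_j,x_j)$ with $x_j=e^{-\pi/2-2\pi j}$ solve (2.1). They are equilibria of both (1.3) and (1.4), and they accumulate at $\bar z$.

## 4 Stability and Convergence under Second-Order Sufficiency

We now apply Theorem 3.2 to both processes. The method turns out to be Fejér monotone, in a weighted norm, with respect to all nearby points of $Z$. This identifies the limit even when the multipliers are not unique.

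**Theorem 4.1 (primal-dual convergence under SOSC alone).** *Let $g$ be reducible, let SOSC hold at $\bar z$, and let $\rho>\rho_*$. Consider either the flow (1.3) with any $\beta>0$, or the method (1.4) with*

$$0<\gamma<2(\rho-\rho_*)$$

*and any sufficiently small $\alpha>0$. Then the following hold.*

**(i)** *The process is Lipschitz stable at $\bar z$, and each trajectory starting near $\bar z$ converges to some $z^\infty\in Z$.*

**(ii)** *If $M$ is calm of order $\theta<1$, then $\|z(t)-z^\infty\|=O\big(t^{-\theta/(2-2\theta)}\big)$.*

**(iii)** *If $M$ is calm, then the process is exponentially stable at $\bar z$.*

**Proof.** Pick $\bar\rho\in(\rho_*,\rho)$ and put $\delta:=\rho-\bar\rho$. In the case of the method, choose $\bar\rho$ so that $\delta>\gamma/2$. Take $\kappa$ and $\varepsilon$ from Theorem 3.2. Write

$$w:=x-\bar x,\qquad R(z):=\|w\|^2+\|p\|^2+\|u\|^2.$$

We first construct a ball $U$ around $\bar z$, a constant $c>0$, and functions $E_{\hat z}$, indexed by $\hat z=(\bar x,\hat\lambda)\in Z\cap U$, such that

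$$c\|z-\hat z\|^2\le E_{\hat z}(z)\le c^{-1}\|z-\hat z\|^2,\qquad DE_{\hat z}(z)\le-cR(z)\quad\text{for }z\in U.\tag{4.1}$$

Here $D$ denotes the derivative along the flow, or the increment over one step of the method.

For the flow, let $U:=\mathbb B_\varepsilon(\bar z)$ and

$$E_{\hat z}(z):=\frac12\|w\|^2+\frac1{2\beta}\|\lambda-\hat\lambda\|^2+\xi\big(\mathscr L_\rho(z)-\bar f\big),\qquad\xi>0.$$

We have $|\mathscr L_\rho(z)-\bar f|\le\frac\Gamma2\|z-\hat z\|^2$, while (3.3) gives

$$DE_{\hat z}(z)\le-\kappa\|w\|^2-\xi\|p\|^2-(\delta-\xi\beta)\|u\|^2.$$

Hence (4.1) holds when $\xi$ is small.

For the method, let $\alpha\le\kappa/(2\Gamma^2)$ and

$$E_{\hat z}(z):=\frac1{2\alpha}\|w\|^2+\frac1{2\gamma}\|\lambda-\hat\lambda\|^2.$$

Put $x^+:=x-\alpha p$, $w^+:=x^+-\bar x$, and $(p^+,u^+):=\nabla\mathscr L_\rho(x^+,\lambda)$. Choose $U\subset\mathbb B_\varepsilon(\bar z)$ so small that $(x^+,\lambda)\in\mathbb B_\varepsilon(\bar z)$ for $z\in U$. Applying (3.3) at $(x^+,\lambda)$ and using $\|p^+-p\|\le\Gamma\alpha\|p\|$, we get

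$$\begin{aligned}DE_{\hat z}(z)&=-\langle p,w^+\rangle-\frac\alpha2\|p\|^2+\langle u^+,\lambda-\hat\lambda\rangle+\frac\gamma2\|u^+\|^2\\&\le\Gamma\alpha\|p\|\,\|w^+\|-\kappa\|w^+\|^2-\frac\alpha2\|p\|^2-\Big(\delta-\frac\gamma2\Big)\|u^+\|^2\\&\le-\frac\kappa2\|w^+\|^2-\frac\alpha4\|p\|^2-\Big(\delta-\frac\gamma2\Big)\|u^+\|^2.\end{aligned}$$

Since $\|w\|\le\|w^+\|+\alpha\|p\|$ and $\|u\|\le\|u^+\|+\Gamma\alpha\|p\|$, this proves (4.1).

The rest of the argument is the same for both processes. The value $E_{\bar z}(z(t))$ does not increase while $z(t)\in U$. So a trajectory starting close to $\bar z$ never leaves $U$, and

$$\|z(t)-\bar z\|\le c^{-1}\|z(0)-\bar z\|.$$

Moreover, $R(z(t))$ is integrable, or summable, in $t$. Hence there are $t_j\to\infty$ with $R(z(t_j))\to0$ and $z(t_j)\to z^\infty\in U$. Then $R(z^\infty)=0$, which means that $z^\infty\in Z$. The function $E_{z^\infty}(z(t))$ is nonincreasing and tends to zero along $t_j$. Thus $z(t)\to z^\infty$, and (i) is proved.

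For the rates, let $W(t):=E_{\hat z}(z(t))$ with $\hat z:=\Pi_Z(z(t))$. This point lies in $U$ and minimizes $E_{\hat z}(z(t))$ over $\hat z$. Therefore $W$ is nonincreasing, and it is comparable to $d(z(t))^2$. Using (4.1) for this $\hat z$ at all later times gives

$$\|z(t)-z^\infty\|\le(1+c^{-1})\,d(z(t)).\tag{4.2}$$

In the notation of (2.2) we have $\mu\in M(a,b)$ with $a:=\nabla_xL(\bar x,\mu)$ and $b:=y-\bar y$. Here $\|a\|+\|b\|=O(\sqrt{R(z)})$. So (2.6) yields, for $z$ near $\bar z$,

$$d(z)\le\|w\|+\rho\|u\|+\operatorname{dist}(\mu;\Lambda)=O\big(R(z)^{\theta/2}\big).$$

Together with (4.1) and the monotonicity of $W$, this provides $c'>0$, independent of the starting point, such that

$$W(t')+c'(t'-t)\,W(t')^{1/\theta}\le W(t)\quad\text{for all }t'>t.$$

We may assume that $W(0)>0$. If $W(t)\le2^{-j}W(0)$, it follows that $W(t+T_j)\le2^{-j-1}W(0)$, where

$$T_j:=\Big\lceil\big(2^{-j-1}W(0)\big)^{1-1/\theta}\big/c'\Big\rceil.$$

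For $\theta<1$ we have $T_0+\dots+T_j=O(2^{j(1-\theta)/\theta})$, and hence $W(t)=O(t^{-\theta/(1-\theta)})$. For $\theta=1$ all $T_j$ equal $T:=\lceil1/c'\rceil$, and hence $W(t)\le2^{1-t/T}W(0)$. Assertions (ii) and (iii) now follow from (4.2). ∎

The classical multiplier step $\gamma=\rho$ is covered whenever $\rho>2\rho_*$. By the remarks after (2.6), SOSC alone gives a linear rate for NLPs and at least a polynomial rate for SOCPs and SDPs.

## 5 Instability and Characterization of Exponential Stability

This section proves the converse results. We begin with instability in the presence of negative curvature. The proof uses a function of Chetaev type [11, Section 4.1] that depends on a growth exponent $s$. The difficulty is to choose $s$. We do so by showing that the nearly critical values of $q_\rho$ on the unit sphere have small measure, an idea taken from the quantitative Sard theory of Yomdin [24] and from Kurdyka [12].

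**Theorem 5.1 (negative curvature implies instability).** *Let $g$ be semialgebraic and twice epi-differentiable, and suppose that*

$$\langle Hw,w\rangle+\mathrm d^2g(\bar y,\bar\lambda)(Aw)<0\quad\text{for some }w\in\mathbb R^n.$$

*Fix $\beta>0$. Then for every sufficiently large $\rho$ the flow (1.3) is unstable at $\bar z$. For each such $\rho$, the method (1.4) with $\gamma=\alpha\beta$ is unstable at $\bar z$ for all sufficiently small $\alpha>0$.*

**Proof.** Choose $s_0>0$ with $m_\infty<-2s_0$. We claim that for each large $\rho$ there is $s\in[s_0,2s_0]$ such that

$$\Delta_s(\zeta):=\|p^0+sw\|^2+\frac{s^2}\beta\|\eta\|^2-\beta\|u^0\|^2>0\quad\text{for all }\zeta=(w,\eta)\ne0,\tag{5.1}$$

where $(p^0,u^0)=\nabla\mathscr L^0_\rho(\zeta)$.

Call $s\in[s_0,2s_0]$ *exceptional* if $\Delta_s(\zeta)\le0$ for some $\zeta\ne0$. For such $s$ and $\zeta$,

$$\|p^0+sw\|\le\sqrt\beta\,\|u^0\|,\qquad\|\eta\|\le\frac\beta{s_0}\|u^0\|.\tag{5.2}$$

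Since $0\in\partial\varphi(0)$, the monotonicity of $\partial\varphi$ and (3.1) give $\langle\eta+\rho u^0,Aw-u^0\rangle\ge0$. Hence

$$\begin{aligned}\rho\|u^0\|^2&\le-\langle\eta,u^0\rangle+\langle p^0+sw,w\rangle-\langle Hw,w\rangle\\&\le\Big(\frac\beta{s_0}+\frac\beta2\Big)\|u^0\|^2+\Big(\|H\|+\frac12\Big)\|w\|^2.\end{aligned}$$

For $\rho\ge\beta+2\beta/s_0$ this yields $\rho\|u^0\|^2\le(2\|H\|+1)\|w\|^2$. By (5.2) we then have $w\ne0$, and we may normalize $\|w\|=1$.

The map $\eta\mapsto p^0$ is Lipschitz with constant $\|A\|$, and it equals $\frac12\nabla q_\rho(w)$ at $\eta=0$. So (5.2) implies

$$\big\|\tfrac12\nabla q_\rho(w)+sw\big\|\le\varepsilon_\rho:=\Big(\sqrt\beta+\frac{\beta\|A\|}{s_0}\Big)\sqrt{\frac{2\|H\|+1}{\rho}}.$$

Split the vector on the left into its components along $w$ and orthogonal to $w$, using Euler's identity $\langle\nabla q_\rho(w),w\rangle=2q_\rho(w)$. This shows that $-s$ lies within distance $\varepsilon_\rho$ of the set

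$$V_\rho:=\big\{q_\rho(w)\ \big|\ \|w\|=1,\ \|\nabla q_\rho(w)-2q_\rho(w)w\|\le2\varepsilon_\rho\big\}.$$

By the Tarski–Seidenberg theorem, the functions $\varphi$ and $(\rho,w)\mapsto q_\rho(w)$ are semialgebraic, and so is the set $\{(\rho,t)\mid t\in V_\rho\}$. On this set, select semialgebraically a vector $w_\rho(t)$ as in the definition of $V_\rho$ with $q_\rho(w_\rho(t))=t$. By the monotonicity and uniform finiteness theorems [23], there is $N$, independent of $\rho$, such that $V_\rho$ consists of at most $N$ points and at most $N$ open intervals on which $w_\rho$ is $\mathcal C^1$-smooth with monotone coordinates.

On each of these intervals the curve $w_\rho$ has length at most $2n$. Differentiating $q_\rho(w_\rho(t))=t$ and using $w_\rho'(t)\perp w_\rho(t)$ gives $1\le2\varepsilon_\rho\|w'_\rho(t)\|$. So each interval has length at most $4n\varepsilon_\rho$. The exceptional values thus lie in a set of measure at most $4N(n+1)\varepsilon_\rho$. This is less than $s_0$ for large $\rho$, which proves the claim.

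Fix $\rho$ and $s$ satisfying (5.1). By continuity and homogeneity, $\Delta_s(\zeta)\ge2c\|\zeta\|^2$ for some $c>0$. For $z=\bar z+\zeta$ with $\zeta=(w,\eta)$, define

$$E(z):=\mathscr L_\rho(z)-\bar f+\frac s2\|w\|^2+\frac s{2\beta}\|\eta\|^2,\qquad X(z):=(-p,\beta u).$$

Direct calculation gives

$$\langle\nabla E(z),X(z)\rangle=-\|p\|^2-s\langle p,w\rangle+\beta\|u\|^2+s\langle u,\eta\rangle.$$

By (3.2) and Euler's identity for $\mathscr L^0_\rho$, we have $2(\mathscr L_\rho(z)-\bar f)=\langle p,w\rangle+\langle u,\eta\rangle+o(\|\zeta\|^2)$. Therefore

$$\langle\nabla E(z),X(z)\rangle-2sE(z)=-\Delta_s(\zeta)+o(\|\zeta\|^2)\le-c\|\zeta\|^2$$

on some ball $U\subset\mathbb B_{1/2}(\bar z)$ centered at $\bar z$. Thus $\frac{d}{dt}E\le2sE$ along the flow in $U$.

A step of the method from $z\in U$ has the form $z^+=z+\alpha X(z)+O(\alpha^2\|\zeta\|)$. Both $\nabla E$ and $X$ are Lipschitz on $\mathbb B_1(\bar z)$ and vanish at $\bar z$. Hence, for small $\alpha$ and all $z\in U$,

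$$E(z^+)\le(1+2\alpha s)E(z)-\alpha c\|\zeta\|^2+O(\alpha^2\|\zeta\|^2)\le(1+2\alpha s)E(z).$$

In both cases, a trajectory with $E(z(0))<0$ that stayed in $U$ would satisfy $E(z(t))\to-\infty$. Since $E$ is bounded on $U$, every such trajectory leaves $U$.

These starting points exist arbitrarily close to $\bar z$. Indeed, if $w$ attains $m(\rho)$, then

$$E(\bar x+tw,\bar\lambda)=\tfrac12\big(m(\rho)+s\big)t^2+o(t^2),$$

and $m(\rho)+s\le m_\infty+2s_0<0$. ∎

Only $g$ is assumed semialgebraic here, while $f$ and $\Phi$ are arbitrary $\mathcal C^2$ mappings. Note that the hypothesis concerns the pair $(\bar x,\bar\lambda)$. Anitescu [1] exhibited an NLP with a local minimizer that satisfies quadratic growth and the Mangasarian–Fromovitz condition, but has a critical direction of negative curvature for every multiplier. Each KKT pair at that minimizer is thus unstable for large $\rho$.

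To obtain conclusions for *all* parameter values, we construct growing solutions of the homogeneous model. Let $r>\rho$, let $w_r$ attain $m(r)$, let $v_r$ be the corresponding minimizer in the definition of $q_r$, and put $u_r:=Aw_r-v_r$. Then $ru_r\in\partial\varphi(v_r)$. The Lagrange rule on the sphere and Euler's identity give $Hw_r+rA^*u_r=m(r)w_r$. By (3.1) and $\varphi\ge0$, the point $\zeta_r:=(w_r,(r-\rho)u_r)$ satisfies

$$\nabla\mathscr L^0_\rho(\zeta_r)=\big(m(r)w_r,\,u_r\big),\qquad r\|u_r\|^2\le m(r)+\|H\|.\tag{5.3}$$

**Lemma 5.2 (characteristic equations).** *Let $g$ be twice epi-differentiable.*

**(i)** *If $s+m(\rho+\beta/s)=0$ for some $s>0$, then the flow is not Lipschitz stable at $\bar z$.*

**(ii)** *If $g$ is polyhedral and $s+m\big(\rho+\gamma+\gamma/(\alpha s)\big)=0$ for some $s>0$, then the method is not Lipschitz stable at $\bar z$.*

**Proof.** For (i), put $r:=\rho+\beta/s$. By (5.3), the model field $(-p^0,\beta u^0)$ at $\zeta_r$ equals $s\zeta_r$. Fix $T>0$. By homogeneity and (3.2), the curve $\bar z+\varepsilon e^{st}\zeta_r$ satisfies (1.3) on $[0,T]$ up to an error $o(\varepsilon)$ as $\varepsilon\downarrow0$. By Gronwall's inequality, the trajectory starting at $\bar z+\varepsilon\zeta_r$ satisfies

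$$z(T)=\bar z+\varepsilon e^{sT}\zeta_r+o(\varepsilon).$$

Since $T$ is arbitrary, Lipschitz stability fails.

For (ii), put $b:=1+\alpha s$ and $r:=\rho+\gamma b/(b-1)$, so that $m(r)=-s$. Write $\eta:=(r-\rho)u_r$ and apply (1.4) to $\mathscr L^0_\rho$ at $\zeta_r=(w_r,\eta)$. By (5.3), the primal step produces $bw_r$.

Proposition 2.1 gives $\varphi=\delta_{\mathcal K}$, so $u_r\in N_{\mathcal K}(v_r)=N_{\mathcal K}(bv_r)$. The vector $\eta+\rho bu_r$ is a positive multiple of $u_r$. Hence (3.1) at $(bw_r,\eta)$ holds with $v=bv_r$ and $u^0=bu_r$. The dual step therefore produces $\eta+\gamma bu_r=b\eta$.

Thus the model iteration maps $\zeta_r$ to $b\zeta_r$. By (3.2) and induction, the iterates starting at $\bar z+\varepsilon\zeta_r$ satisfy $z^k=\bar z+\varepsilon b^k\zeta_r+o(\varepsilon)$ for each fixed $k$. Since $b>1$, Lipschitz stability fails. ∎

**Corollary 5.3 (sharpness of the penalty threshold).** *Let $g$ be reducible, let SOSC hold, and let $0<\rho<\rho_*$. Then for all small $\beta>0$ the flow is not Lipschitz stable at $\bar z$.*

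**Proof.** Proposition 3.1 gives $m(\rho)<0$. For small $\beta$, the continuous function $s\mapsto s+m(\rho+\beta/s)$ is negative at $s=-m(\rho)/2$. It tends to $\infty$ as $s\to\infty$, so Lemma 5.2(i) applies. ∎

We can now characterize exponential stability.

**Theorem 5.4 (characterization of exponential stability).** *If $g$ is reducible, then the following assertions are equivalent.*

**(i)** *SOSC holds at $\bar z$, and $M$ is calm.*

**(ii)** *We have $\rho_*<\infty$, and the flow is exponentially stable at $\bar z$ for all $\rho>\rho_*$ and $\beta>0$.*

**(iii)** *The flow is exponentially stable at $\bar z$ for some $\rho,\beta>0$.*

*If $g$ is polyhedral, in particular for NLPs, these assertions are equivalent to SOSC alone and also to the following one.*

**(iv)** *The method is exponentially stable at $\bar z$ for some $\rho,\alpha,\gamma>0$.*

**Proof.** By Theorem 4.1, (i) implies (ii) and (iv). Clearly (ii) implies (iii), and calmness is automatic for polyhedral $g$. It remains to derive (i) from (iii), and from (iv) when $g$ is polyhedral.

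Choose an integer $T$ such that $d(z(T))\le\frac12d(z(0))$ for all $z(0)$ near $\bar z$. Then $d(z(0))\le2\|z(T)-z(0)\|$. The vector field and the iteration map are Lipschitz near $\bar z$. So $\|z(T)-z(0)\|$ is at most a constant multiple of the initial speed, or of the length of the first step. Hence there is $K>0$ with

$$d(z)\le K\|\nabla\mathscr L_\rho(z)\|\quad\text{for all }z\text{ near }\bar z.\tag{5.4}$$

Let $\mu\in M(a,b)$ be near $\bar\lambda$, with $(a,b)$ small. By (2.2) we have $\nabla\mathscr L_\rho(\bar x,\mu+\rho b)=(a,-b)$. Therefore

$$\operatorname{dist}(\mu;\Lambda)\le\rho\|b\|+K(\|a\|+\|b\|),$$

and $M$ is calm.

It remains to show that $m_\infty>0$. Suppose first that $m_\infty<0$. The left-hand side of each equation in Lemma 5.2 is continuous in $s$, tends to $m_\infty$ as $s\downarrow0$, and tends to $\infty$ as $s\to\infty$. So the equation has a positive root, which contradicts Lipschitz stability.

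Suppose next that $m_\infty=0$. Since $d(z)\ge\|x-\bar x\|$, applying (5.4) at $\bar z+t\zeta$ and letting $t\downarrow0$ gives

$$\|w\|\le K\|\nabla\mathscr L^0_\rho(\zeta)\|\quad\text{for all }\zeta=(w,\eta).$$

On the other hand, (5.3) shows that $\nabla\mathscr L^0_\rho(\zeta_r)\to0$ as $r\to\infty$, while $\|w_r\|=1$. This contradiction completes the proof. ∎

Calmness cannot be omitted for nonpolyhedral problems. In the SOCP of [9, Example 3.2], SOSC holds but $M$ is not calm. There both processes converge at least at a polynomial rate by Theorem 4.1. Neither is exponentially stable for any parameters, because the derivation of calmness above applies to both and does not use polyhedrality.

We end by comparing these results with the Jacobian-based theory in [3, 16, 18]. For NLPs, Theorem 5.4 removes LICQ and strict complementarity from both the convergence theorem and its converse. For NLPs, SOCPs, and SDPs with large $\rho$, Theorems 4.1 and 5.1 decide stability whenever $m_\infty\ne0$. No second-order test can decide the case $m_\infty=0$, as the unconstrained functions $\pm x^4$ show. Two points are not settled here. When $m_\infty<0$ and $\rho$ is small, we prove only that the flow is not Lipschitz stable. Also, for the method (1.4) with arbitrary stepsizes, we prove the necessity of SOSC only for polyhedral $g$.
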